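\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\title{Chromatic Smith theory and a thick subcategory theorem for epiorbital categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fQ}{\mathfrak{Q}}
\newcommand{\Sp}{\mathbf{Sp}}
\newcommand{\Mack}{\mathbf{Mack}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\FI}{\mathrm{FI}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\ot}{\otimes}
\newcommand{\iy}{\infty}
\newcommand{\Si}{\Sigma}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\type}{type}
\DeclareMathOperator{\Span}{Span}

\theoremstyle{definition}
\newtheorem{cor}[subsection]{Corollary}
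\newtheorem{dfn}[subsection]{Definition}
\newtheorem{exa}[subsection]{Example}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{rec}[subsection]{Recollection}
\newtheorem{rem}[subsection]{Remark}
\newtheorem{thm}[subsection]{Theorem}

\begin{document}
\maketitle

\begin{abstract}
We determine which chromatic types occur as the geometric fixed points of a compact Mackey functor on an arbitrary epiorbital category, with any system of transfers, and we compute the Balmer spectrum. The answer depends only on how many quotients by automorphisms of $p$-power order it takes to pass from one orbit to another. This one formula covers both the recent classification of compact $G$-spectra, which is an input, and the Arone-Barthel-Heard-Sanders classification of compact excisive functors, which is a consequence. Every possible collection of types is realized by a finite diagram of spaces. For categories with infinitely many orbits, we decide exactly when geometric fixed points classify compact Mackey functors, and we compute the Balmer spectra of compact FI-, FS$^\op$- and VI-spectra.
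\end{abstract}

\section{Introduction}

The geometric fixed point spectra of a general $G$-spectrum are independent of one another: one can choose them at will and glue them together trivially. For a \emph{compact} $G$-spectrum they are linked, and the links are chromatic. Fix a prime $p$ and localize all spectra at $p$. The \emph{type} of a finite spectrum $V$ is the least $n$ with $K(n)_*V \neq 0$, or $\iy$ if $V = 0$. Balmer and Sanders \cite{BS17} showed that a compact $C_p$-spectrum $Z$ satisfies
\[\type \Phi^{e} Z \leq \type \Phi^{C_p} Z + 1,\]
that nothing else restricts these two numbers, and that they determine the thick tensor ideal generated by $Z$.

This chromatic form of Smith theory has been extended in two directions. In equivariant homotopy theory, abelian groups were settled in \cite{BHN19} and further $2$-groups by Kuhn and Lloyd \cite{KL24}. The general answer that Kuhn and Lloyd proposed, in terms of subnormal chains, has now been obtained by Burklund, Hausmann, Levy and Meier \cite{BHLM26} and in \cite{OAI26}. In functor calculus, Arone, Barthel, Heard and Sanders \cite{ABHS24} found all relations among the types of the derivatives of a compact $d$-excisive functor. Their answer involves sums of digits in base $p$.

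Glasman \cite{Gla15} showed that $G$-spectra and $d$-excisive functors are both categories of Mackey functors on \emph{epiorbital categories}, with derivatives playing the part of geometric fixed points, and he explained how such a Mackey functor is glued from its geometric fixed points $\varphi^X$. Here we find the chromatic relations among the $\varphi^X$ for every epiorbital category. The two answers above turn out to be the same formula.

Let $\M$ be an epiorbital category. An object $X$ of $\M$ has a quotient $X/g$ by each of its automorphisms $g$. Let $\delta(X,Y)$ be the least number of successive quotients by automorphisms of $p$-power order that lead from $X$ to $Y$, or $\iy$ if $Y$ cannot be reached. The \emph{type function} of a compact Mackey functor $Z$ is $X \mapsto \type \varphi^X Z$.

\begin{thm}\label{thm:main}
Let $\M$ be an epiorbital category.
\begin{enumerate}
\item A function $h$ from isomorphism classes in $\M$ to $\mathbb{N} \cup \{\iy\}$ is the type function of a compact Mackey functor if and only if
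\[h(X) \leq h(X/g) + 1\]
for every $X$ and every automorphism $g$ of $X$ of $p$-power order. In that case it is also the type function of a finite diagram of spaces.
\item These functions classify the thick tensor ideals of compact Mackey functors.
\item The prime ideals are the classes $\fP(X,n)$ of compact Mackey functors $Z$ with $K(n)_*\varphi^X Z = 0$, for $0 \leq n \leq \iy$. We have $\fP(X,n) \subseteq \fP(Y,m)$ if and only if $\delta(X,Y)$ is finite and $n \geq m + \delta(X,Y)$.
\end{enumerate}
The same holds for Mackey functors with any system of transfers, provided that (2) is read as a statement about radical ideals.
\end{thm}

The heart of the matter is a local-to-global principle, Theorem \ref{thm:local}: the only constraints on a type function are those imposed by the finite groups $\Aut(X)$, one at a time. We prove it by attaching cells, in the spirit of Jones's converse to Smith theory \cite{Jon71}, and we never compute a Tate construction. The passage from excisive functors to $\Si_d$-spectra already appears in \cite{ABHS24}, where it is used to analyze the Tate gluing functors. Sanders \cite{San25} gives general criteria under which one Balmer spectrum is a quotient of another.

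We should be plain about what is assumed. The case $\M = \cO_G$ of Theorem \ref{thm:main}, with all transfers, is an input and is not reproved. Its two sources are preprints, and \cite{BHLM26} draws on forthcoming work of Burklund, so we have isolated our use of it. The local-to-global principle does not need it. When the finite values of $\delta$ are at most $2$, the published abelian case suffices for the whole theorem (Remark \ref{rem:abelian}). This covers excisive functors in one or several variables.

Because our examples are diagrams of spaces, they can be transported to any stable symmetric monoidal $\iy$-category that receives the orbits of $\M$. The inequality in (3) therefore holds in all such categories (Corollary \ref{cor:universal}).

Glasman closes his discussion of stratifications with two infinite examples: profinite groups, and the category of all finite sets and surjections. They behave very differently. We show that geometric fixed points classify compact Mackey functors exactly when, for each orbit $T$, the number of maps from an orbit to $T$ is bounded (Theorem \ref{thm:dichotomy}). This fails for surjections. Without transfers the classification is restored, both for surjections and for the categories FI and VI of representation stability (Theorem \ref{thm:FI}).

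Section \ref{sec:setup} sets up Mackey functors and lists their prime ideals. Section \ref{sec:real} proves the local-to-global principle and Theorem \ref{thm:main}. Section \ref{sec:exa} works out examples, and Section \ref{sec:inf} treats infinite categories. A combinatorial lemma is deferred to Appendix \ref{app}.

\section{Orbits, transfers and prime ideals}\label{sec:setup}

We write $\Sp$ for the $\iy$-category of $p$-local spectra, and we set $K(0) = H\mathbb{Q}$ and $K(\iy) = H\mathbb{F}_p$. By \cite{HS98}, every type occurs, and the prime ideals of finite spectra are the classes of $K(n)$-acyclic ones, for $0 \leq n \leq \iy$. A nonzero finite spectrum is $K(n)$-acyclic exactly when its type exceeds $n$. A superscript $\omega$ denotes compact objects, \emph{ideal} means thick tensor ideal, and $\langle Z \rangle$ is the ideal generated by $Z$.

\begin{rec}
An \emph{epiorbital category} is an essentially finite category $\M$ with pushouts and coequalizers in which all morphisms are epimorphisms. We call its objects \emph{orbits}. Endomorphisms are invertible, so the isomorphism classes are partially ordered, with $X \geq Y$ when there is a map $X \to Y$. The finite coproduct completion $\M^\amalg$ has pullbacks, and each connected component of $\M$ has a final object \cite[Lemmas 2.14 and 2.7]{Gla15}. Everything below splits as a product over components, so we assume that $\M$ is connected. Then $\M^\amalg$ has all finite limits.
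\end{rec}

A split monomorphism between orbits is invertible. So the graph of a map $X \to T$ of orbits is a component of $X \times T$, and
\begin{equation}\label{eq:product}
X \times T \;\cong\; \coprod_{\Hom(X,T)} X \;\amalg\; (\text{orbits strictly larger than } X).
\end{equation}

\begin{dfn}
For $H \leq \Aut(X)$, let $X/H$ be the colimit of the action, so that
\[\Hom(X/H, T) = \Hom(X,T)^H.\]
We write $X/g$ for $X/\langle g \rangle$. A function $h$ from isomorphism classes of orbits to $\mathbb{N} \cup \{\iy\}$ is \emph{admissible} if $h(X) \leq h(X/g) + 1$ whenever $g \in \Aut(X)$ has $p$-power order. Equivalently, $h(X) \leq h(Y) + \delta(X,Y)$ for all $X$ and $Y$.
\end{dfn}

If $H$ is nontrivial, then $X/H < X$. If $H$ is normal in $K \leq \Aut(X)$, then $K/H$ acts on $X/H$ with quotient $X/K$.

\begin{dfn}
A \emph{transfer system} is a class $P$ of morphisms of $\M$ that contains the isomorphisms and is closed under composition, subject to one further condition. Say that a map in $\M^\amalg$ is in $P$ if its restriction to each component of its source is. We require these maps to be stable under pullback.

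Let $A_P(\M)$ be the $\iy$-category of spans $S \leftarrow W \to T$ in $\M^\amalg$ whose left leg is in $P$. It is semiadditive, and the product in $\M^\amalg$ makes it symmetric monoidal. We let $\Mack_P(\M)$ be the $\iy$-category of additive functors $A_P(\M)^\op \to \Sp$, with Day convolution \cite{Bar17, BGS20}.
\end{dfn}

We use the same letter for an object of $\M^\amalg$ and the Mackey functor it represents. The orbits are compact generators, and $S \ot T = S \times T$. The groupoid of spans from $S$ to $T$ is the free symmetric monoidal groupoid on the groupoid $\Span^c(S,T)$ of spans whose apex is an orbit. Hence, by the Barratt-Priddy-Quillen theorem,
\begin{equation}\label{eq:maps}
\map(S,T) \simeq \Si^\iy_+ \Span^c(S,T).
\end{equation}

There are two extreme cases. If $P$ contains all morphisms, we get Glasman's category $\Mack(\M)$. There the orbits are self-dual, so compact objects are dualizable and all ideals are radical. If $P$ contains only the isomorphisms, we get the category of diagrams
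\[\D(\M) = \Fun(\M^\op, \Sp)\]
with its pointwise smash product.

A functor between coproduct completions that preserves finite limits, finite coproducts and transfers induces a symmetric monoidal, colimit-preserving functor on Mackey functors. In this way the identity induces
\[\D(\M) \to \Mack_P(\M) \to \Mack(\M).\]
The functor $\Hom(X,-)$ induces the \emph{geometric fixed points}
\[\varphi^X : \Mack_P(\M) \to \Sp.\]
These are compatible with the change of transfers above, and on $\D(\M)$ they are given by evaluation at $X$.

Now put $G = \Aut(X)$. Then $\Hom(X,-)$ takes values in finite $G$-sets. Since $\Mack(\cO_G)$ is the category $\Sp^G$ of genuine $G$-spectra \cite[Appendix A]{CMNN24}, we get a refinement
\[\Psi^X : \Mack_P(\M) \to \Sp^G.\]
The functor $\Phi^H$ on $\Sp^G$ is induced by taking $H$-fixed points of finite $G$-sets, and therefore
\begin{equation}\label{eq:psi}
\Phi^H \Psi^X \simeq \varphi^{X/H}.
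\end{equation}
All of these functors take orbits to compact objects, so they preserve compactness.

When $P$ contains all morphisms, part (3) of the next lemma is a case of \cite[Theorem 2.32]{Gla15}. Parts (1) and (3) together show that $\varphi^X$ agrees with the geometric fixed point functor of that paper.

\begin{lem}\label{lem:top}
Let $X$ be a maximal orbit, and let $\M'$ be the full subcategory of orbits not isomorphic to $X$. For $Z \in \Mack_P(\M)$:
\begin{enumerate}
\item $\varphi^X Z \simeq \map(X,Z)$.
\item $Z \ot X \simeq \varphi^X Z \ot X$.
\item If $\M'$ is nonempty, the functor $\Mack_P(\M) \to \Mack_P(\M')$ induced by deleting all copies of $X$ is the localization away from $X$.
\end{enumerate}
\end{lem}
\begin{proof}
By maximality, a span with connected apex and one end at $X$ has apex $X$. In particular $\Span^c(X,T) = \Hom(X,T)$.

For (1), consider the natural map
\[\map(X,Z) \to \map(\varphi^X X, \varphi^X Z) \to \varphi^X Z\]
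given by evaluation at $\mathrm{id}_X$. Its source and target preserve colimits in $Z$, and by \eqref{eq:maps} it is an equivalence on orbits.

For (2), the diagonal of $X$ and the evaluation map give a natural map
\[\map(X,Z) \ot X \to \map(X,Z) \ot X \ot X \to Z \ot X.\]
By \eqref{eq:product} it is an equivalence on orbits, and hence on all $Z$.

For (3), put $G = \Aut(X)$. The endomorphism ring of $X$ is the group ring $\Si^\iy_+ G$. So the localization of an orbit $T$ away from $X$ is the cofiber $LT$ of
\[\map(X,T) \ot_{G} X \to T.\]
Applying $\map(S,-)$ to this map gives the suspension spectrum of the composition map
\[\big(\Span^c(S,X) \times \Span^c(X,T)\big)_{hG} \to \Span^c(S,T),\]
which is the inclusion of the spans with apex $X$. Thus for $S,T \in \M'$, the spectrum $\map(S,LT)$ is the summand of \eqref{eq:maps} indexed by spans with apex in $\M'$. This is the mapping spectrum in $\Mack_P(\M')$. The functor from the localization to $\Mack_P(\M')$ therefore identifies compact generators fully faithfully, so it is an equivalence.
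\end{proof}

For $0 \leq n \leq \iy$, put
\[\fP(X,n) = \{ Z \in \Mack_P(\M)^\omega \mid K(n)_* \varphi^X Z = 0 \}.\]
This is a prime ideal. The following generalizes the lists of primes in \cite{BS17} and \cite{ABHS24}.

\begin{prop}\label{prop:primes}
Every prime ideal of $\Mack_P(\M)^\omega$ is of the form $\fP(X,n)$.
\end{prop}
\begin{proof}
We use induction on the number of orbits. Let $\fP$ be a prime and $X$ a maximal orbit.

Suppose that $X \in \fP$. Then $X$ is not final, since the final orbit is the unit $\one$. By Lemma \ref{lem:top}(3) and \cite{Nee92}, the category $\Mack_P(\M')^\omega$ is the idempotent completion of the Verdier quotient by $X$. Hence $\fP$ is the preimage of a prime of $\Mack_P(\M')^\omega$ \cite[Propositions 3.11 and 3.13]{Bal05}. The functors $\varphi^Y$ for $Y \in \M'$ factor through this localization, so the induction hypothesis applies.

Suppose that $X \notin \fP$. By primality and Lemma \ref{lem:top}(2),
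\[Z \in \fP \iff Z \ot X \in \fP \iff \varphi^X Z \ot X \in \fP \iff \varphi^X Z \ot \one \in \fP.\]
The finite spectra $V$ with $V \ot \one \in \fP$ form a prime ideal. They are therefore the $K(n)$-acyclic ones for some $n$, and $\fP = \fP(X,n)$.
\end{proof}

Here is what we need to know about groups. The type function of a compact $G$-spectrum $W$ is $H \mapsto \type \Phi^H W$.

\begin{thm}\label{thm:groups}
Let $G$ be a finite group.
\begin{enumerate}
\item (\cite{BS17}; see also \cite{BGH20}.) If $L$ and $W$ are compact $G$-spectra with $\type \Phi^H L \geq \type \Phi^H W$ for all $H$, then $L \in \langle W \rangle$.
\item (\cite[Theorem 1.3]{BHLM26}; see also \cite{OAI26}.) A conjugation-invariant function $f$ from subgroups of $G$ to $\mathbb{N} \cup \{\iy\}$ is the type function of a compact $G$-spectrum if and only if $f(H) \leq f(K) + 1$ whenever $H$ is normal in $K$ and $K/H$ is a cyclic $p$-group.
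\end{enumerate}
\end{thm}

The necessity of the condition in (2), and its sufficiency for abelian $G$, are proved in \cite{BHN19}.

\section{Realizing type functions}\label{sec:real}

We begin with a form of the Mayer-Vietoris principle for supports; compare \cite{BF07}.

\begin{lem}\label{lem:split}
Let $I$ and $J$ be ideals in a stable symmetric monoidal $\iy$-category whose objects are all dualizable. If $L$ lies in the ideal generated by $I$ and $J$, then there is a cofiber sequence
\[F \to L \oplus \Si L \to W\]
with $F \in I$ and $W \in J$.
\end{lem}
\begin{proof}
Let $\mathbf{A}$ be the class of objects $A$ that fit into a cofiber sequence $F \to A \to W$ with $F \in I$ and $W \in J$. It contains $I$ and $J$, and it is closed under shifts and under tensoring with arbitrary objects. We claim that it is closed under cofibers.

Take a map $a : A_1 \to A_2$ and such sequences $F_i \to A_i \to W_i$. By duality, the composite $F_1 \to A_1 \to A_2 \to W_2$ factors through
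\[B = W_2 \ot F_1^\vee \ot F_1 \in I \cap J.\]
Put $F_2' = A_2 \times_{W_2} B$. This is an extension of $B$ by $F_2$, so it lies in $I$. The cofiber of $F_2' \to A_2$ is $W_2/B \in J$. The map $F_1 \to A_2$ lifts to $F_2'$, so $a$ extends to a map of cofiber sequences from $F_1 \to A_1 \to W_1$ to $F_2' \to A_2 \to W_2/B$. Taking cofibers proves the claim.

The retracts of objects of $\mathbf{A}$ now form an ideal containing $I$ and $J$. So $L \oplus L' \in \mathbf{A}$ for some $L'$. The endomorphism $0 \oplus \mathrm{id}$ of $L \oplus L'$ has cofiber $L \oplus \Si L$, which therefore lies in $\mathbf{A}$.
\end{proof}

A \emph{finite $\M$-complex} is a presheaf of pointed spaces on $\M$ built from finitely many cells $T_+ \wedge D^k$, with $T$ an orbit. Its type function is that of its suspension spectrum in $\D(\M)$.

\begin{thm}\label{thm:local}
Let $P$ be a transfer system on $\M$, and let $h$ be a function from isomorphism classes of orbits to $\mathbb{N} \cup \{\iy\}$. The following are equivalent:
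\begin{enumerate}
\item For every orbit $X$, the function $H \mapsto h(X/H)$ is the type function of a compact $\Aut(X)$-spectrum.
\item $h$ is the type function of a compact object of $\D(\M)$.
\item $h$ is the type function of a finite $\M$-complex.
\item $h$ is the type function of a compact object of $\Mack_P(\M)$.
\end{enumerate}
\end{thm}
\begin{proof}
The functor $\D(\M) \to \Mack_P(\M)$ gives $(3) \Rightarrow (4)$, and \eqref{eq:psi} gives $(4) \Rightarrow (1)$.

We prove $(1) \Rightarrow (2)$ by induction on the number of orbits. If there is only one, we take a finite spectrum of the required type. Otherwise, let $X$ be maximal, put $G = \Aut(X)$, and let $\M'$ be as in Lemma \ref{lem:top}. Quotients in $\M'$ agree with quotients in $\M$. So there is a compact object of $\D(\M')$ whose type function is the restriction of $h$. Its left Kan extension $Z_1 \in \D(\M)$ is compact and has the right type at every orbit except possibly $X$. We will correct the value at $X$ by attaching cells of shape $X$, which changes no other value.

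Let $L = \Psi^X Z_1$. Its underlying spectrum with $G$-action is $Z_1(X)$: both depend on $Z_1$ through colimit-preserving functors, and these agree on $\M$. For nontrivial $H \leq G$, the orbit $X/H$ lies in $\M'$, so \eqref{eq:psi} gives
\[\type \Phi^H L = h(X/H).\]
By (1), there is a compact $G$-spectrum $W$ with type function $H \mapsto h(X/H)$. The type function of $W \oplus \Si^\iy_+ G$ agrees with that of $L$ at the nontrivial subgroups, and is $0$ at the trivial one. Theorem \ref{thm:groups}(1) shows that $L \in \langle W \oplus \Si^\iy_+ G \rangle$. Lemma \ref{lem:split} then gives a cofiber sequence
\[F \to L \oplus \Si L \to W', \qquad F \in \langle \Si^\iy_+ G \rangle, \quad W' \in \langle W \rangle.\]

The ideal $\langle \Si^\iy_+ G \rangle$ is just the thick subcategory generated by $\Si^\iy_+ G$. So the underlying spectrum of $F$, with its action, is a compact object of $\Fun(BG,\Sp)$. Let $\widetilde F \in \D(\M)$ be its left Kan extension from the full subcategory spanned by $X$. This is compact. Its value at $X$ is the underlying spectrum of $F$, and it vanishes on $\M'$ because no orbit of $\M'$ maps to $X$. By adjunction, $F \to L \oplus \Si L$ induces a map
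\[\widetilde F \to Z_1 \oplus \Si Z_1.\]
Call its cofiber $Z_2$. On $\M'$, the diagram $Z_2$ agrees with $Z_1 \oplus \Si Z_1$, so it has the required types. Its value at $X$ is the underlying spectrum of $W'$, whose type is at least $h(X)$. If $V$ is a finite spectrum of type $h(X)$, then
\[Z = Z_2 \oplus (V \ot X)\]
has type function $h$.

It remains to prove $(2) \Rightarrow (3)$. Consider the objects of $\D(\M)$ that are shifts of suspension spectra of finite $\M$-complexes. By compactness, a map between two of them comes from a map of complexes once we suspend it and multiply it by an integer prime to $p$. So these objects form a stable subcategory containing the orbits, and every compact $Z$ is a retract of one of them. As at the end of the proof of Lemma \ref{lem:split}, the subcategory contains $Z \oplus \Si Z$, which has the same type function as $Z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
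We work in $\Mack_P(\M)^\omega$ for an arbitrary transfer system $P$.

(1) We show that admissibility is equivalent to condition (1) of Theorem \ref{thm:local}. That condition implies admissibility, by Theorem \ref{thm:groups}(2) applied to the subgroups $e \leq \langle g \rangle$. Conversely, let $h$ be admissible, and let $H$ be normal in $K \leq \Aut(X)$ with $K/H$ a cyclic $p$-group. A generator of $K/H$ acts on $X/H$ as an automorphism of $p$-power order, with quotient $X/K$. So $h(X/H) \leq h(X/K) + 1$, and Theorem \ref{thm:groups}(2) applies.

(2) Let $I$ be a radical ideal, and let $h$ be the pointwise minimum of the type functions of its objects. There are finitely many orbits, so $h$ is the type function of a finite sum $Z \in I$. Suppose that $Z'$ has type function at least $h$. By Proposition \ref{prop:primes}, every prime containing $Z$ contains $Z'$, and so $Z' \in I$ \cite[Lemma 4.2]{Bal05}. Thus $I$ consists of the objects with type function at least $h$. Conversely, for each admissible $h$ these objects form a radical ideal, from which $h$ can be recovered by (1).

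(3) Proposition \ref{prop:primes} lists the primes. If $\delta(X,Y)$ is finite and $n \geq m + \delta(X,Y)$, then the inequality $h(X) \leq h(Y) + \delta(X,Y)$ gives the inclusion. For the converse, note that for each $a \in \mathbb{N}$ the function
\[U \mapsto a + \delta(U,Y)\]
is admissible. Let $Z_a$ realize it. If $\delta(X,Y) = \iy$, then $Z_0$ lies in $\fP(X,n)$ but not in $\fP(Y,m)$. If $\delta(X,Y)$ is finite and $n < m + \delta(X,Y)$, then $n$ is finite, and the same is true of $Z_a$ for $a = \min(m, n+1)$.
\end{proof}

In particular the primes $\fP(X,n)$ are distinct. The topology of the Balmer spectrum is also determined, since its basic closed sets are the supports
\[\{ \fP(X,n) \mid h(X) < \iy \text{ and } n \geq h(X) \}\]
for admissible $h$. The spectrum is the same for every transfer system.

\begin{rem}\label{rem:abelian}
Suppose that the finite values of $\delta$ are at most $2$. Then the full strength of Theorem \ref{thm:groups}(2) is not needed. The induction in Theorem \ref{thm:local} uses only two properties of $W$: its underlying type is at least $h(X)$, and $\type \Phi^H W \leq h(X/H)$ for nontrivial $H$. For admissible $h$, we can take $W$ to be the sum of the $G$-spectra induced from the following $H$-spectra $W_H$, for nontrivial $H$ with $h(X/H) < \iy$.

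If $H$ is not a $p$-group, an idempotent of the $p$-local Burnside ring cuts out a summand $W_H$ of the sphere with zero underlying spectrum and with $\Phi^H W_H$ the sphere. If $H$ is a $p$-group, put $r = 1$ if $H$ is cyclic and $r = 2$ otherwise. Then $\delta(X,X/H) \leq r$, and $H$ surjects onto $C_p^r$. By \cite{BHN19}, there is a compact $C_p^r$-spectrum with underlying type $h(X/H) + r$ whose $C_p^r$-geometric fixed points have type $h(X/H)$. Let $W_H$ be its inflation to $H$.
\end{rem}

The fact that no transfers are needed in Theorem \ref{thm:local} has a consequence for other tensor categories. Let $\mathbf{C}$ be a small, idempotent complete, $p$-local stable $\iy$-category with a biexact symmetric monoidal structure. The \emph{height} of a prime $\fP$ of $\mathbf{C}$ is the $n_\fP$ such that a finite spectrum $V$ has $V \ot \one \in \fP$ exactly when it is $K(n_\fP)$-acyclic.

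\begin{cor}\label{cor:universal}
Let $u : \M^\amalg \to \mathbf{C}$ be a functor that preserves finite coproducts and is symmetric monoidal for the product on $\M^\amalg$. For each prime $\fP$ of $\mathbf{C}$, there is a largest orbit $X_\fP$ with $u(X_\fP) \notin \fP$. If $\fP \subseteq \fQ$, then $\delta(X_\fP, X_\fQ)$ is finite and
\[n_\fP \geq n_\fQ + \delta(X_\fP, X_\fQ).\]
No stronger relation holds for all $(\mathbf{C},u)$.
\end{cor}
\begin{proof}
By the universal property of Day convolution \cite[\S 4.8.1]{HA}, $u$ extends to an exact symmetric monoidal functor $\D(\M)^\omega \to \mathbf{C}$. The preimage of $\fP$ is some $\fP(X,n)$. Testing on the objects $V \ot \one$ gives $n = n_\fP$. An orbit $T$ lies outside $\fP(X,n)$ exactly when $T \leq X$, so $X = X_\fP$. Now apply Theorem \ref{thm:main}(3) to $\D(\M)$. The example $\mathbf{C} = \Mack(\M)^\omega$ gives the last assertion.
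\end{proof}

\section{Examples}\label{sec:exa}

\begin{exa}
For $\M = \cO_G$, the number $\delta(G/H,G/K)$ is the length of a shortest subnormal chain from $H$ to a conjugate of $K$ whose quotients are cyclic $p$-groups. Theorem \ref{thm:main} extends the computation of the Balmer spectrum of $G$-spectra to every system of transfers.

It also controls isotropy. Let $\mathcal{C}$ be a collection of subgroups that contains $G$ and is closed under conjugation and intersection. Write $\overline{H}$ for the smallest member of $\mathcal{C}$ containing $H$. The orbits with stabilizers in $\mathcal{C}$ form an epiorbital category, in which the quotient of $G/H$ by $g \in N_G(H)$ is $G/\overline{\langle H,g \rangle}$. By Elmendorf's theorem, a conjugation-invariant function $h$ on $\mathcal{C}$ records the types of the fixed sets of a finite pointed $G$-CW complex \emph{with isotropy in $\mathcal{C}$} if and only if
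\[h(H) \leq h\big(\overline{\langle H,g \rangle}\big) + 1\]
whenever $H \in \mathcal{C}$ and $g$ has $p$-power order in $N_G(H)/H$.
\end{exa}

\begin{exa}\label{exa:exc}
Let $\F_s^{\leq d}$ be the category of surjections between the sets $[k] = \{1,\dots,k\}$, for $1 \leq k \leq d$. Then $\Mack(\F_s^{\leq d})$ is the category of reduced $d$-excisive functors from finite spectra to spectra, and $\varphi^{[k]}$ is the $k$th derivative \cite{Gla16}. The equivalence is symmetric monoidal \cite{BHK26}.

The quotient of $[k]$ by a permutation is its set of cycles. So $[l]$ can be reached from $[k]$ in one step exactly when $k$ is a sum of $l$ powers of $p$. If $s_p(k)$ is the sum of the base $p$ digits of $k$, this says that
\[l \equiv k \pmod{p-1} \quad \text{and} \quad s_p(k) \leq l \leq k.\]
If the congruence holds but $l < s_p(k)$, two steps are enough. Choose $r \equiv k \pmod{p-1}$ with $1 \leq r \leq p-1$, and $a$ with $p^a \leq k < p^{a+1}$. Then $a \geq 1$. Put $k' = p^a + r - 1$. This is congruent to $k$, it is at most $k$, and $s_p(k') = r \leq l$. Moreover,
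\[k' \geq 1 + a(p-1) > s_p(k) - (p-1),\]
so the congruence gives $k' \geq s_p(k) > l$. Thus we can go from $[k]$ to $[k']$ to $[l]$. For $k \neq l$, we conclude that
\[\delta([k],[l]) = \begin{cases} 1 & \text{if } p-1 \mid k-l > 0 \text{ and } l \geq s_p(k), \\ 2 & \text{if } p-1 \mid k-l > 0 \text{ and } l < s_p(k), \\ \iy & \text{otherwise.} \end{cases}\]
With these values, Theorem \ref{thm:main} is the $p$-local main theorem of \cite{ABHS24}.
\end{exa}

\begin{exa}
Barthel, Hilman and Konovalov \cite{BHK26} identify their category of \emph{subdiagonal} excisive functors of $r$ variables with Mackey functors on the overcategory $(\F_s^{\leq d})_{/[r]}$. Its orbits are tuples $(k_1,\dots,k_r)$ of positive integers with sum at most $d$, and automorphisms act separately in each coordinate. Hence
\[\delta\big((k_i),(l_i)\big) = \max_i \delta([k_i],[l_i]),\]
and Theorem \ref{thm:main} gives the thick subcategory theorem for these functors.
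\end{exa}

\begin{exa}\label{exa:FI}
Let $\FI$ be the category of finite sets and injections. The sets of size at most $d$ span an epiorbital subcategory of $\FI^\op$, in which the quotient by a permutation is its set of fixed points. For $k \neq l$, we get $\delta([k],[l]) = 1$ if $p \mid k-l > 0$, and $\delta([k],[l]) = \iy$ otherwise.

Let $\mathcal{V}_q$ be the category of finite-dimensional $\mathbb{F}_q$-vector spaces and surjections, and write $[k] = \mathbb{F}_q^k$. The spaces of dimension at most $d$ span an epiorbital category, in which quotients are coinvariants. For $k \neq l$, the distance is again $1$ or $\iy$. If $p \mid q$, it is $1$ exactly when $k > l > 0$, since the coinvariants of a unipotent matrix count its Jordan blocks. If $p \nmid q$, it is $1$ exactly when $k-l$ is a positive multiple of the order of $q$ modulo $p$.
\end{exa}

\section{Infinitely many orbits}\label{sec:inf}

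\begin{dfn}
An essentially small category $\M$ is \emph{locally epiorbital} if it has a final object, $\M^\amalg$ has binary products, and for each $X$ the full subcategory $\M_{\leq X}$ of objects receiving a map from $X$ is epiorbital.
\end{dfn}

Examples include the finite orbits of a profinite group, the category $\F_s$ of all nonempty finite sets and surjections, $\FI^\op$ and $\mathcal{V}_q$. Such a category has pushouts and coequalizers, computed in a suitable $\M_{\leq X}$. Since all maps of orbits are epimorphisms, a pullback in $\M^\amalg$ exists and is a union of components of the product. So $\Mack(\M)$, $\D(\M)$, $\varphi^X$ and $\Psi^X$ are defined as before. By \eqref{eq:psi}, type functions are admissible.

Call a full subcategory $\N \subseteq \M$ \emph{closed} if it is essentially finite, contains the final object, and contains every component of a product of two of its objects. Then $\N^\amalg$ is closed under finite limits. The inclusion of $\N$ has a left adjoint $r_\N$. To construct it, take the product of the targets of all maps from $X$ to a skeleton of $\N$, and let $r_\N X$ be the component to which $X$ maps. Every map from $X$ to $\N$ factors through $r_\N X$, and it does so uniquely because $X \to r_\N X$ is an epimorphism. It follows that $\N$ is epiorbital.

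\begin{thm}\label{thm:dichotomy}
For a locally epiorbital category $\M$, the following are equivalent:
\begin{enumerate}
\item For each orbit $T$, the numbers $|\Hom(X,T)|$ are bounded as $X$ varies.
\item For $Z, Z' \in \Mack(\M)^\omega$, we have $Z' \in \langle Z \rangle$ if and only if the type function of $Z'$ is at least that of $Z$.
\item A compact Mackey functor whose geometric fixed points all vanish is zero.
\end{enumerate}
When these hold, the type functions are the admissible functions that factor through $r_\N$ for some closed $\N$.
\end{thm}
\begin{proof}
Assume (1). We first show that any finite set of orbits lies in a closed subcategory. Let $U$ be their coproduct, and choose $b$ with $|\Hom(X,U)| \leq b$ for all orbits $X$. Let $\N$ consist of the components of the powers $U^m$, for $m \geq 0$. A component $X$ of $U^m$ has at most $b$ distinct projections to $U$. So its inclusion factors through a diagonal $U^k \to U^m$ with $k \leq b$. The resulting map from $X$ to a component of $U^k$ is a split monomorphism, hence invertible. Thus $\N$ is essentially finite, and so it is closed.

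The category of spans in $\M^\amalg$ is therefore the filtered colimit of the categories of spans in the $\N^\amalg$, and $\Mack(\M)^\omega$ is the filtered colimit of the $\Mack(\N)^\omega$. By adjunction, an object of $\Mack(\N)^\omega$ with type function $h$ has an image with type function $h \circ r_\N$. Any two compact objects come from a common $\N$, so (2) follows from Theorem \ref{thm:main}(2). For the last assertion, suppose that $h \circ r_\N$ is admissible. The quotient of $X$ by $g$ in $\N$ is $r_\N(X/g)$, so $h$ is admissible on $\N$, and Theorem \ref{thm:main}(1) realizes it.

Taking $Z = 0$ gives $(2) \Rightarrow (3)$.

Finally, suppose that (1) fails for $T$. By \eqref{eq:maps}, the ring $A = \pi_0 \map(\one,\one)$ is the free $\mathbb{Z}_{(p)}$-module on the isomorphism classes of orbits, and $\varphi^X [T] = |\Hom(X,T)|$. Let $a = 1 + p[T]$. Each $\varphi^X a$ is a unit of $\mathbb{Z}_{(p)}$, so the cofiber of $a$ has vanishing geometric fixed points. If $a$ were invertible, we could clear denominators to write $ab = m$, with $m$ a positive integer and $b$ an integral combination of orbits. Then every one of the integers $1 + p|\Hom(X,T)|$ would divide $m$, which is impossible. So the cofiber of $a$ is nonzero, and (3) fails.
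\end{proof}

\begin{exa}
The finite orbits of a profinite group satisfy (1). The spectrum in this case has been studied by Balchin, Barnes and Barthel \cite{BBB24}, using the same passage to a filtered colimit.

The category $\F_s$ does not satisfy (1). The cofiber of $1 + p\,[[2]]$ is nonzero and dies in every $\Mack(\F_s^{\leq d})$. So $\Mack(\F_s)$ is not the limit of its truncations, and the description of it at the end of \cite[\S 3]{Gla15} applies only after a completion.

The failure is visible on torsion objects too. The elements
\[x_k = \sum_{j=1}^k \binom{k}{j}\, [[j]]\]
form a basis of $A$ and have $\varphi^{[n]} x_k = k^n$. Hence $x_k x_l = x_{kl}$, and $A$ is the polynomial ring on the $x_\ell$ for $\ell$ prime. Put $b = x_2^p - x_2$. The objects $\one/p$ and $\one/p \ot \one/b$ both have constant type function $1$. But $b$ acts nilpotently on every object of $\langle \one/b \rangle$, and it does not act nilpotently on $\one/p$, since it is not nilpotent in $A/p$. So these two objects generate different ideals.
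\end{exa}

These counterexamples are built from transfers. We now show that without transfers, the classification survives for the three standard infinite examples. The categories $\D(\F_s)$, $\D(\FI^\op)$ and $\D(\mathcal{V}_q)$ are those of FS$^\op$-spectra, FI-spectra and VI-spectra. For VI-modules in characteristic zero, the spectrum was computed by Barrero, Barthel, Pol, Strickland and Williamson \cite{BBPSW}.

\begin{thm}\label{thm:FI}
Let $\M$ be $\F_s$, $\FI^\op$ or $\mathcal{V}_q$. The prime ideals of $\D(\M)^\omega$ are the $\fP([k],n)$ together with
\[\fP(\iy,n) = \bigcap_k \fP([k],n), \qquad 0 \leq n \leq \iy.\]
The type functions of compact objects are the admissible functions $h$ with $h([k]) = \min h$ for all large $k$. An object $Z'$ lies in the radical of $\langle Z \rangle$ if and only if its type function is at least that of $Z$.
\end{thm}

The admissible functions are described by Examples \ref{exa:exc} and \ref{exa:FI}. In the proof, we filter a diagram $Z$ by the left Kan extensions $Z_k$ of its restrictions to $\M_{\leq [k]}$. Put $G_k = \Aut([k])$. The layer $Q_k = Z_k/Z_{k-1}$ is left Kan extended from $\M_{\leq [k]}$ and vanishes below $[k]$, so
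\[Q_k \simeq V_k \ot_{G_k} [k]\]
for a spectrum $V_k$ with $G_k$-action. If $Z$ is compact, then $Z = Z_d$ for large $d$ and each $V_k$ is compact in $\Fun(BG_k,\Sp)$, as one checks on orbits. The key fact, proved in Appendix \ref{app}, is the following.

\begin{lem}\label{lem:retract}
For each $k$ there is an orbit $T$ such that, for every $Z \in \D(\M)$, the constant diagram with value $V_k$ is a retract of the restriction of $Z_k$ to $\M_{/T}$. Consequently $V_k \ot T$ is a retract of $Z_k \ot T$, and $V_k$ is a retract of $Z_k(T')$ for every $T' \geq T$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm:FI}]
Let $Z$ be compact. Each value of $Q_k$ is a finite sum of copies of $V_k$, and $Q_k([k]) = V_k$. It follows by induction on $k$ that $Z \in \fP(\iy,n)$ if and only if every $V_k$ is $K(n)$-acyclic. If not, let $k$ be the largest index with $K(n)_*V_k \neq 0$. Then $Z_k \to Z$ is a pointwise $K(n)$-equivalence, and Lemma \ref{lem:retract} shows that
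\begin{equation}\label{eq:large}
K(n)_* Z([j]) \neq 0 \quad \text{for all large } j.
\end{equation}
By the K\"unneth theorem, $\fP(\iy,n)$ is therefore prime.

Now let $\fP$ be any prime. Suppose first that it contains an orbit $[k+1]$. By \eqref{eq:product}, it contains all larger orbits. Restriction to $\M_{\leq [k]}$ is the localization away from these orbits, since its right adjoint is extension by zero. As in Proposition \ref{prop:primes}, $\fP$ is pulled back from $\D(\M_{\leq [k]})^\omega$, and so it is some $\fP([j],n)$.

Suppose instead that $\fP$ contains no orbit, and let $n$ be its height. By compactness, $V_k$ is an equivariant retract of $V_k \ot E_+$ for a finite skeleton $E$ of $EG_k$. So $Q_k$ lies in the thick subcategory generated by $V_k \ot [k]$. Hence $Q_k \in \fP$ whenever $V_k$ is $K(n)$-acyclic, and this gives $\fP(\iy,n) \subseteq \fP$. Conversely, let $Z = Z_d \in \fP$. By Lemma \ref{lem:retract}, $V_d \ot T \in \fP$. Since $T \notin \fP$, the spectrum $V_d$ is $K(n)$-acyclic. Then $Q_d \in \fP$, so $Z_{d-1} \in \fP$. By descending induction all the $V_k$ are $K(n)$-acyclic. Thus $\fP = \fP(\iy,n)$.

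The assertion about radicals follows from this list of primes. Type functions are admissible, and by \eqref{eq:large} they are eventually equal to their minimum. Conversely, let $h$ be admissible, with $h([k]) = c = \min h$ for $k > d$. Use Theorem \ref{thm:main} to realize $h$ on $\M_{\leq [d]}$, and let $Z$ be the left Kan extension of the result. Its spectra $V_k$ have type at least $c$, so all of its values do. If $V$ has type $c$, then $Z \oplus (V \ot [d+1])$ has type function $h$.
\end{proof}

\appendix
\section{The proof of Lemma \ref{lem:retract}}\label{app}

The argument uses iterated differences, as in the theory of polynomial functors and in Nagpal's shift theorem for FI-modules \cite{Nag15}. An integral combination $w$ of maps $T' \to T$ defines a map $T' \to T$ in $\D(\M)$, and so a natural transformation $w^* : Z(T) \to Z(T')$.

\begin{lem}\label{lem:cancel}
For each $k$ there are orbits $T_0 = [k], T_1, \dots, T_k$ and combinations $w_i \in \mathbb{Z}[\Hom(T_i,T_{i-1})]$ with these properties:
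\begin{enumerate}
\item $e \circ w_i = 0$ for every map $e : T_{i-1} \to [j]$ with $j < k$.
\item In $w = w_1 \circ \dots \circ w_k$, some map $f : T_k \to [k]$ has coefficient $1$, and every other map in its $G_k$-orbit has coefficient $0$.
\end{enumerate}
\end{lem}
\begin{proof}
In each case we choose a finite set $R$ and maps $\pi_S : T_i \to T_{i-1}$ for $S \subseteq R$, and we put
\[w_i = \sum_{S \subseteq R} (-1)^{|S|} \pi_S.\]
For (1), it is enough to find for each $e$ an element $\rho \in R$ such that $e \circ \pi_S$ does not depend on whether $\rho \in S$. In (2), $f$ will be the composite of the maps $\pi_\emptyset$.

For $\F_s$, let $R$ be the set of pairs $a < b$ in $[k]$, and let $T_i = T_{i-1} \amalg R$. The map $\pi_S$ is the identity on $T_{i-1}$. It sends a pair to $b$ if the pair is in $S$, and to $a$ otherwise. Any $e$ identifies two points of $[k] \subseteq T_{i-1}$, which gives $\rho$. The terms of $w$ are distinct maps that restrict to the identity on $[k]$, so they lie in distinct $G_k$-orbits.

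For $\mathcal{V}_q$, let $R$ be the set of nonzero vectors of $[k]$, and let $T_i = T_{i-1} \oplus \mathbb{F}_q^R$. The map $\pi_S$ is the identity on $T_{i-1}$. It sends the basis vector indexed by $v$ to $v$ if $v \in S$, and to $0$ otherwise. Any $e$ kills a nonzero vector of $[k] \subseteq T_{i-1}$, which gives $\rho$. Property (2) follows as before.

For $\FI^\op$, let $R = [k]$ and $T_i = [k] \times \{0,\dots,i\}$. The map $\pi_S$ is the injection $T_{i-1} \hookrightarrow T_i$ that sends $(a,0)$ to $(a,i)$ for $a \in S$ and fixes everything else. An injection $[j] \hookrightarrow T_{i-1}$ with $j < k$ misses some $(a,0)$, which gives $\rho$. Only the composite of the maps $\pi_\emptyset$ has image $[k] \times \{0\}$, and this proves (2).
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:retract}]
Put $T = T_k$. Since all morphisms are epimorphisms, $G_j$ acts freely on each set $\Hom(U,[j])$. For $j < k$, the map
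\[w_i^* : \Si^\iy_+ \Hom(T_{i-1},[j]) \to \Si^\iy_+ \Hom(T_i,[j])\]
is thus a map of free $\Si^\iy_+ G_j$-modules. It vanishes on $\pi_0$ by Lemma \ref{lem:cancel}(1), so it is null. Tensoring with $V_j$ over $G_j$, we see that each $w_i^*$ is null on the layer $Q_j$.

The diagram $Z_{k-1}$ has a filtration with at most $k$ such layers. Each $w_i^*$ in turn lowers the filtration by one, so the composite
\[w^* : Z_{k-1}([k]) \to Z_{k-1}(T)\]
is null. By naturality of $w^*$ with respect to the boundary map $Q_k \to \Si Z_{k-1}$, the map $w^* : V_k = Q_k([k]) \to Q_k(T)$ lifts to $Z_k(T)$. Since $T$ is final in $\M_{/T}$, this lift is the same as a map of diagrams
\[s : \mathrm{const}(V_k) \to Z_k|_{\M_{/T}}.\]

The restriction of the orbit $[k]$ to $\M_{/T}$ is represented by $T \times [k]$. By \eqref{eq:product}, it has one final summand for each map $T \to [k]$. The free $G_k$-orbit of $f$ therefore contributes a summand $\mathrm{const}(V_k)$ to the restriction of $Q_k$. Projecting onto it gives
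\[t : Z_k|_{\M_{/T}} \to \mathrm{const}(V_k).\]
By Lemma \ref{lem:cancel}(2), $t \circ s$ is the identity at the final object $T$, and so it is an equivalence.

For the remaining claims, evaluate at a map $T' \to T$, or apply left Kan extension along $\M_{/T} \to \M$. The latter sends $\mathrm{const}(V_k)$ to $V_k \ot T$ and $Z_k|_{\M_{/T}}$ to $Z_k \ot T$.
\end{proof}

\end{document}
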